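\documentclass{amsart}

\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newcommand{\N}{{\mathbb{N}}}
\newcommand{\R}{{\mathbb{R}}}
\newcommand{\A}{{\mathfrak{A}}}
\newcommand{\B}{{\mathfrak{B}}}
\newcommand{\Lip}{{\mathsf{L}}}
\newcommand{\SLip}{{\mathsf{S}}}
\newcommand{\QLip}{{\mathsf{Q}}}
\newcommand{\E}{{\mathbb{E}}}
\newcommand{\dist}{{\mathsf{dist}}}
\newcommand{\mk}[1]{{\mathsf{mk}_{#1}}}
\newcommand{\StateSpace}{{\mathscr{S}}}
\newcommand{\BaireSpace}{{\mathscr{N}}}
\newcommand{\sa}[1]{{\mathfrak{sa}\left({#1}\right)}}
\newcommand{\BD}[1]{{\mathfrak{BD}\left({#1}\right)}}
\newcommand{\id}{{\mathrm{id}}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
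\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}
\numberwithin{equation}{section}

\begin{document}

\title[Lipschitz balls and Bunce-Deddens algebras]{Lipschitz balls and the metric convergence of circle algebras to Bunce-Deddens algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{46L89, 46L30, 58B34}
\keywords{Quantum Gromov-Hausdorff distance, Lip-norms, inductive limits, Bunce-Deddens algebras}

\begin{abstract}
We give a short proof of the theorem of Aguilar, Latr\'emoli\`ere and Rainone that each Bunce-Deddens algebra is the quantum Gromov-Hausdorff limit of its defining circle algebras, and that these limits depend continuously on a parameter in the Baire space. We keep their Lip-norms on the circle algebras, and take the closure of the union of the unit balls as the unit ball of the limit Lip-norm. No completeness theorem is needed, and the Lipschitz constant over the Baire space improves from $32$ to $4$.
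\end{abstract}
\maketitle

\section{Introduction}

An inductive sequence of C*-algebras endowed with quantum metrics may have a limit in two senses: as a diagram of C*-algebras, and as a sequence of points for Rieffel's quantum Gromov-Hausdorff distance \cite{Rieffel04}. Aguilar, Latr\'emoli\`ere and Rainone \cite[Theorem 6.15]{ALR} showed that the two limits agree for certain explicit metrics on the circle algebras which define a Bunce-Deddens algebra \cite{BD75}. They deduced that the Bunce-Deddens algebras form a Lipschitz family over the Baire space \cite[Theorem 6.16]{ALR}. The present note proves both results by an elementary argument.

We first recall the setting. The self-adjoint part of a unital C*-algebra $\A$ is denoted by $\sa{\A}$, and its state space by $\StateSpace(\A)$. Seminorms may take the value $\infty$. The \emph{domain} of a seminorm $\Lip$ is $\{\Lip<\infty\}$, and its \emph{unit ball} is $\{\Lip\leq 1\}$.

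\begin{definition}[{\cite{Rieffel98,Rieffel04}}]
A \emph{Lip-norm} on $\sa{\A}$ is a seminorm $\Lip$ with dense domain, closed unit ball and kernel $\R 1$, for which
\[
\mk{\Lip}(\varphi,\psi)=\sup\{|\varphi(a)-\psi(a)| : \Lip(a)\leq 1\}
\]
metrizes the weak* topology of $\StateSpace(\A)$. In the terminology of \cite{ALR}, the pair $(\sa{\A},\Lip)$ is then a \emph{quantum metric order unit space}.
\end{definition}

\begin{definition}[{\cite{Rieffel04}}]
Let $\Lip_\A$ and $\Lip_\B$ be Lip-norms on $\sa{\A}$ and $\sa{\B}$. A Lip-norm $\QLip$ on $\sa{\A\oplus\B}$ is \emph{admissible} when $\inf_b\QLip(a,b)=\Lip_\A(a)$ for every $a$ and $\inf_a\QLip(a,b)=\Lip_\B(b)$ for every $b$. The \emph{quantum Gromov-Hausdorff distance}
\[
\dist_q\big((\sa{\A},\Lip_\A),(\sa{\B},\Lip_\B)\big)
\]
is the infimum, over admissible $\QLip$, of the Hausdorff distance for $\mk{\QLip}$ between $\StateSpace(\A)$ and $\StateSpace(\B)$, both seen inside $\StateSpace(\A\oplus\B)$.
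\end{definition}

Our proofs use two facts from this theory. One is the triangle inequality for $\dist_q$ \cite[Theorem 4.3]{Rieffel04}. The other is the usual test for Lip-norms.

\begin{theorem}[{\cite{Rieffel98}, \cite[Proposition 1.3]{OR05}}]\label{t:test}
Let $\mu$ be any state of $\A$, and let $\Lip$ be a seminorm on $\sa{\A}$ with dense domain and closed unit ball, such that $\Lip(1)=0$. Then $\Lip$ is a Lip-norm if, and only if, $\{a : \Lip(a)\leq 1,\ \mu(a)=0\}$ is totally bounded in norm.
\end{theorem}

The references assume that the kernel of $\Lip$ is $\R1$. This follows from total boundedness, since the above set contains the line $\R(a-\mu(a)1)$ whenever $\Lip(a)=0$.

The comparison of inductive and metric limits was carried out for AF algebras with a faithful trace by Aguilar and Latr\'emoli\`ere \cite{AL15}, who built Lip-norms from conditional expectations. Aguilar \cite{Aguilar18} then treated general inductive sequences with a common Leibniz inequality, using the completeness of the dual propinquity \cite{Lat15}; the same method is used in \cite{AGKL}. No common Leibniz inequality is known for the Lip-norms of \cite{ALR}. For this reason, \cite{ALR} expresses $\dist_q$ through tunnels, proves its completeness anew, realizes the limit as a quotient of a space of sequences, and finally identifies the order and the norm of this quotient with those of the Bunce-Deddens algebra.

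Two later works are related. Farsi, Latr\'emoli\`ere and Packer \cite{FLP} prove convergence for the spectral propinquity, but for other metrics and under a boundedness condition on the multiplicities. Long and Sadeghi \cite{LS} place a Lip-norm on very general inductive limits, but their existence theorem does not assert convergence. To our knowledge, the argument of \cite{ALR} is the only published proof of the theorem considered here.

We make two simplifications. First, we never build an abstract limit. The unit balls of the Lip-norms form an increasing sequence of convex sets in the inductive limit, and the closure of their union is already the unit ball of the desired Lip-norm. This replaces Sections 5 and 6 of \cite{ALR}. Second, each connecting map has a left inverse given by a one-line formula. This replaces the gluing construction in \cite[Lemma 3.14]{ALR}. We also have no need for the lower Lipschitz bounds on the connecting maps, the Lipschitz and trace properties of the conditional expectations, or the Leibniz constants tracked in \cite{ALR}.

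Several ingredients are borrowed. The Lip-norms on the circle algebras and the estimates of Lemma \ref{l:estimates} come from \cite{ALR}, and the hypotheses of Theorem \ref{t:limit} come from \cite{Aguilar18}. The admissible Lip-norm in its proof is Rieffel's standard bridge construction \cite[Section 5 and Proposition 8.5]{Rieffel04}. Recovering a Lip-norm from a limit of Lipschitz balls is an idea found in the work of Li \cite{Li03,Li06}, and Lip-norms defined as Minkowski functionals also appear in \cite{AHP}.

Results of \cite{ALR} are numbered as in its arXiv version. There, the main theorem contains two misprinted constants. We use the values supplied by the lemmas from which it is derived, and we show in Remark \ref{r:misprints} that the statement is false with either misprint left in place.

Section \ref{s:balls} contains the general limit theorem. Section \ref{s:bd} describes the inductive sequence of a Bunce-Deddens algebra and the left inverses of its connecting maps. Section \ref{s:metric} combines the two to obtain convergence and continuity.

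\section{Lip-norms on inductive limits from increasing unit balls}\label{s:balls}

We write $d(a,X)=\inf_{x\in X}\|a-x\|$ for the distance from a point $a$ to a set $X$ in a normed space.

\begin{theorem}\label{t:limit}
Let $\A$ be a unital C*-algebra, and let $\A_0\subseteq\A_1\subseteq\cdots$ be C*-subalgebras containing its unit, with dense union. For each $m\in\N$, let $\SLip_m$ be a Lip-norm on $\sa{\A_m}$ with unit ball $B_m$. Assume that there is a summable sequence $(\beta_m)_{m\geq1}$ of positive numbers such that, for all $m\geq 1$:
\begin{enumerate}
\item $B_{m-1}\subseteq B_m$,
\item $d(a,B_{m-1})\leq\beta_m$ for all $a\in B_m$.
\end{enumerate}
Then the closure $B$ of $\bigcup_m B_m$ is the unit ball of a Lip-norm $\SLip$ on $\sa{\A}$, and
\[
\forall m\in\N\quad \dist_q\big((\sa{\A_m},\SLip_m),(\sa{\A},\SLip)\big)\leq r_m:=\sum_{j>m}\beta_j.
\]
\end{theorem}

\begin{proof}
By (1), the closed set $B$ is convex and symmetric, and it contains $\R1$. Hence its Minkowski functional
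\[
\SLip(a)=\inf\{\lambda>0 : a\in\lambda B\}
\]
is a seminorm with unit ball $B$, and $\SLip(1)=0$. As $B_m\subseteq B$, we have $\SLip\leq\SLip_m$ on $\sa{\A_m}$, so the domain of $\SLip$ is dense. Iterating (2) gives $d(a,B_m)\leq r_m$ for all $a\in B_n$ with $n\geq m$. These elements are dense in $B$, so
\begin{equation}\label{eq:close}
\forall a\in B\quad d(a,B_m)\leq r_m.
\end{equation}

Fix $\mu\in\StateSpace(\A)$, and set $K=B\cap\ker\mu$ and $K_m=B_m\cap\ker\mu$. Each $K_m$ is totally bounded by Theorem \ref{t:test}. If $a\in K$ and $b\in B_m$, then $b-\mu(b)1\in K_m$ and $|\mu(b)|\leq\|a-b\|$. Thus \eqref{eq:close} gives $d(a,K_m)\leq 2r_m$ for all $a\in K$. Since $r_m\to0$, the set $K$ is totally bounded, and $\SLip$ is a Lip-norm.

Now fix $m\in\N$ and $r>r_m$, and define on $\sa{\A\oplus\A_m}$:
\[
\QLip(a,b)=\max\left\{\SLip(a),\ \SLip_m(b),\ \tfrac1r\|a-b\|\right\}.
\]
This seminorm has dense domain and closed unit ball, and $\QLip(1,1)=0$. If $\QLip(a,b)\leq1$ and $\mu(a)=0$, then $(a,b)$ lies in the totally bounded set $K\times(K_m+[-r,r]1)$. So $\QLip$ is a Lip-norm, by Theorem \ref{t:test} applied to the state $(a,b)\mapsto\mu(a)$.

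Clearly $\QLip(a,b)\geq\max\{\SLip(a),\SLip_m(b)\}$, and $\QLip(b,b)=\SLip_m(b)$. If $\SLip(a)<\lambda<\infty$, then \eqref{eq:close} provides $b\in B_m$ with $\|\lambda^{-1}a-b\|\leq r$, and then $\QLip(a,\lambda b)\leq\lambda$. Therefore $\QLip$ is admissible.

Finally, let $\varphi\in\StateSpace(\A)$ and let $\psi$ be its restriction to $\A_m$. If $\QLip(a,b)\leq1$, then $|\varphi(a)-\psi(b)|\leq\|a-b\|\leq r$, so $\mk{\QLip}(\varphi,\psi)\leq r$. Every state of $\A_m$ is such a restriction, by the Hahn-Banach theorem. The two state spaces are thus at Hausdorff distance at most $r$, and we let $r$ decrease to $r_m$.
\end{proof}

\begin{remark}
Conditions (1) and (2) hold under \cite[Hypothesis 6.6]{ALR}. So Theorem \ref{t:limit} also yields the general existence and convergence statement of \cite[Theorem 6.13]{ALR}, without the factor $4$ in the estimate given there.
\end{remark}

\section{The Bunce-Deddens algebras and their connecting maps}\label{s:bd}

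\begin{definition}
The \emph{Baire space} $\BaireSpace$ is the set of sequences $\sigma=(\sigma_m)_{m\geq1}$ of integers $\sigma_m\geq2$, with the metric $\mathsf{d}_\BaireSpace(\sigma,\eta)=2^{-\min\{m\,:\,\sigma_m\neq\eta_m\}}$ for $\sigma\neq\eta$.
\end{definition}

We fix $\sigma\in\BaireSpace$ and mostly omit it from the notation.

\begin{notation}
Set $N_0=1$ and $N_m=\sigma_1\cdots\sigma_m$. Let $\A_m$ be the C*-algebra of continuous $1$-periodic functions from $\R$ to the complex $N_m\times N_m$ matrices; it is called $\mathfrak{CP}(\sigma,m)$ in \cite{ALR}. For a bounded matrix-valued function $f$ on $\R$, we write $\|f\|$ for its supremum norm and $l(f)\in[0,\infty]$ for its Lipschitz constant, both for the operator norm. Thus $l(f^*)=l(f)$ and
\begin{equation}\label{eq:product}
l(fg)\leq l(f)\|g\|+\|f\|\,l(g).
\end{equation}
\end{notation}

\begin{notation}\label{n:unitary}
Let $m\geq1$. Throughout this section, $n$ stands for $\sigma_m$. For $t\in\R$, let $v_m(t)$ be the $N_m\times N_{m-1}$ matrix made of a column of $n$ blocks, the $j$-th of which is
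\[
\frac{1}{\sqrt n}\,e^{2\pi i(n-j)t/n}\,\id_{N_{m-1}}\qquad(1\leq j\leq n).
\]
The function $v_m$ is smooth and $n$-periodic, hence Lipschitz. Summing a geometric series shows that $v_m(t+j)^*v_m(t+k)=\delta_{jk}\,\id_{N_{m-1}}$ for $0\leq j,k<n$. Therefore $v_m(t)$ is an isometry, and the square matrix
\[
U_m(t)=\begin{pmatrix}v_m(t)&v_m(t+1)&\cdots&v_m(t+n-1)\end{pmatrix}
\]
is unitary. We also set $U_0=1$. These are the unitaries $U_{\sigma,m}$ of \cite{ALR}.
\end{notation}

For $a\in\A_{m-1}$, define
\begin{equation}\label{eq:alpha}
\begin{split}
\alpha_{m-1}(a)(t)&=U_m(t)\,\diag\left(a\left(\tfrac{t}{n}\right),a\left(\tfrac{t+1}{n}\right),\ldots,a\left(\tfrac{t+n-1}{n}\right)\right)U_m(t)^*\\
&=\sum_{k=0}^{n-1}v_m(t+k)\,a\left(\tfrac{t+k}{n}\right)v_m(t+k)^*.
\end{split}
\end{equation}
Replacing $t$ by $t+1$ permutes the terms of the sum, so $\alpha_{m-1}(a)\in\A_m$. The first expression shows that $\alpha_{m-1}:\A_{m-1}\to\A_m$ is a unital *-monomorphism.

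\begin{definition}[{\cite[Section V.3]{Davidson}}]
The inductive limit of $(\A_m,\alpha_m)_{m\in\N}$ is the \emph{Bunce-Deddens algebra} $\BD{\sigma}$.
\end{definition}

\begin{notation}
Let $\tau_m(a)=\int_0^1\tr(a(t))\,dt$ for $a\in\A_m$, where $\tr$ is the normalized trace. By \eqref{eq:alpha}, we have $\tr(\alpha_{m-1}(a)(t))=\frac1n\sum_{k=0}^{n-1}\tr\big(a(\frac{t+k}{n})\big)$, and integration gives
\begin{equation}\label{eq:trace}
\tau_m\circ\alpha_{m-1}=\tau_{m-1}.
\end{equation}
So the $\tau_m$ are the restrictions of the unique tracial state of $\BD{\sigma}$, as in \cite{ALR}.

View an $N_m\times N_m$ matrix as an $n\times n$ array of square blocks, and let $D_m$ be the map which replaces the off-diagonal blocks by $0$. The conditional expectation used in \cite{ALR} is
\[
\E_m(b)=U_m\,D_m(U_m^*bU_m)\,U_m^*\qquad(b\in\A_m).
\]
\end{notation}

The next lemma contains all that we need to know about $\E_m$.

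\begin{lemma}\label{l:inverse}
For $m\geq1$, the formula
\[
\Phi_m(b)(s)=v_m(ns)^*\,b(ns)\,v_m(ns)\qquad(b\in\A_m,\ s\in\R)
\]
defines a unital, *-preserving linear contraction $\Phi_m:\A_m\to\A_{m-1}$ which maps Lipschitz functions to Lipschitz functions. Moreover,
\[
\Phi_m\circ\alpha_{m-1}=\id\quad\text{and}\quad\alpha_{m-1}\circ\Phi_m=\E_m.
\]
\end{lemma}

\begin{proof}
Both $v_m$ and $b$ are $n$-periodic, so $\Phi_m(b)$ is $1$-periodic. The remaining properties in the first sentence hold because $v_m$ is Lipschitz and its values are isometries. Since $b$ is $1$-periodic, we have for $0\leq k<n$:
\[
\Phi_m(b)\left(\tfrac{t+k}{n}\right)=v_m(t+k)^*\,b(t)\,v_m(t+k).
\]
These are the diagonal blocks of $U_m(t)^*b(t)U_m(t)$. Inserting them in \eqref{eq:alpha} gives $\alpha_{m-1}(\Phi_m(b))=\E_m(b)$. If $b=\alpha_{m-1}(a)$, then the first of these blocks is $a(t/n)$, so $\Phi_m(b)=a$.
\end{proof}

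\section{Convergence and continuity for the Bunce-Deddens algebras}\label{s:metric}

We now introduce the seminorms of \cite{ALR}.

\begin{definition}[{\cite[Section 4]{ALR}}]\label{d:seminorms}
For $m\in\N$ and $a\in\sa{\A_m}$, set
\[
\Lip_m(a)=\max\left\{l(U_m^*aU_m),\ \|a-\tau_m(a)1\|\right\}.
\]
Let $c_m=1+2\,l(U_m)$ and $\varkappa_0=1$. For $m\geq1$, let
\[
k_m=\max\left\{1,\frac{c_{m-1}}{\sigma_m}\right\}\quad\text{and}\quad\varkappa_m=\frac{\varkappa_{m-1}}{k_m},
\]
so that $\varkappa_1=1$. Last, set $\SLip_0=\Lip_0$ and, for $m\geq1$ and $a\in\sa{\A_m}$,
\begin{equation}\label{eq:S}
\SLip_m(a)=\max\left\{\varkappa_m\Lip_m(a),\ \SLip_{m-1}\big(\alpha_{m-1}^{-1}(\E_m(a))\big),\ 2^m\|a-\E_m(a)\|\right\}.
\end{equation}
\end{definition}

By Lemma \ref{l:inverse}, the middle term of \eqref{eq:S} is $\SLip_{m-1}(\Phi_m(a))$.

\begin{lemma}\label{l:estimates}
For all $m\in\N$ and $a\in\sa{\A_m}$, we have
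\[
l(a)\leq c_m\Lip_m(a)\quad\text{and}\quad\Lip_{m+1}(\alpha_m(a))\leq k_{m+1}\Lip_m(a).
\]
\end{lemma}

\begin{proof}
Let $g=U_m^*aU_m-\tau_m(a)1$, so that $\Lip_m(a)=\max\{l(g),\|g\|\}$. By \eqref{eq:product},
\[
l(a)=l(U_mgU_m^*)\leq l(g)+2\,l(U_m)\|g\|\leq c_m\Lip_m(a).
\]
By \eqref{eq:alpha}, the function $U_{m+1}^*\alpha_m(a)U_{m+1}$ is block diagonal, with Lipschitz constant $l(a)/\sigma_{m+1}\leq k_{m+1}\Lip_m(a)$. By \eqref{eq:trace},
\[
\|\alpha_m(a)-\tau_{m+1}(\alpha_m(a))1\|=\|a-\tau_m(a)1\|\leq\Lip_m(a)\leq k_{m+1}\Lip_m(a).\qedhere
\]
\end{proof}

The main theorem of \cite{ALR} follows, with an explicit rate.

\begin{theorem}\label{t:main}
Let $\sigma\in\BaireSpace$. For each $m\in\N$, the pair $(\sa{\A_m},\SLip_m)$ is a quantum metric order unit space, and there is a Lip-norm $\SLip_\sigma$ on $\sa{\BD{\sigma}}$ such that
\[
\forall m\in\N\quad\dist_q\big((\sa{\A_m},\SLip_m),(\sa{\BD{\sigma}},\SLip_\sigma)\big)\leq2^{-m}.
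\]
In particular, $(\sa{\A_m},\SLip_m)_{m\in\N}$ converges to $(\sa{\BD{\sigma}},\SLip_\sigma)$ for $\dist_q$.
\end{theorem}

\begin{proof}
Each $\Lip_m$ is a supremum of continuous seminorms, vanishes at $1$, and is finite on Lipschitz functions. By Lemma \ref{l:inverse} and induction, each $\SLip_m$ has the same three properties. Hence its unit ball $B_m$ is closed, and its domain is dense by piecewise linear approximation. If $a\in B_m$ and $\tau_m(a)=0$, then $\Lip_m(a)\leq1/\varkappa_m$, so $\|a\|\leq1/\varkappa_m$ and $l(a)\leq c_m/\varkappa_m$ by Lemma \ref{l:estimates}. Such periodic functions form a totally bounded set by the Arzel\`a-Ascoli theorem. Thus $\SLip_m$ is a Lip-norm by Theorem \ref{t:test}.

Identify each $\A_m$ with its image in $\BD{\sigma}$, and let $m\geq1$. Then $\alpha_{m-1}$ is the inclusion map and, by Lemma \ref{l:inverse}, $\E_m=\Phi_m$ is a projection of $\A_m$ onto $\A_{m-1}$. If $a\in\sa{\A_{m-1}}$, then $\E_m(a)=a$, and Lemma \ref{l:estimates} gives
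\[
\varkappa_m\Lip_m(a)\leq\varkappa_{m-1}\Lip_{m-1}(a)\leq\SLip_{m-1}(a).
\]
So $\SLip_m(a)=\SLip_{m-1}(a)$, and therefore $B_{m-1}\subseteq B_m$. If $a\in B_m$, then the last two terms of \eqref{eq:S} say that $\E_m(a)\in B_{m-1}$ and $\|a-\E_m(a)\|\leq2^{-m}$. Theorem \ref{t:limit} applies with $\beta_m=2^{-m}$, for which $r_m=2^{-m}$.
\end{proof}

\begin{theorem}\label{t:continuity}
For all $\sigma,\eta\in\BaireSpace$,
\[
\dist_q\big((\sa{\BD{\sigma}},\SLip_\sigma),(\sa{\BD{\eta}},\SLip_\eta)\big)\leq4\,\mathsf{d}_\BaireSpace(\sigma,\eta).
\]
\end{theorem}

\begin{proof}
We may assume $\sigma\neq\eta$, so that $\mathsf{d}_\BaireSpace(\sigma,\eta)=2^{-(m+1)}$ for some $m\in\N$. The pair $(\sa{\A_m},\SLip_m)$ is built from $\sigma_1,\ldots,\sigma_m$ alone, so it is the same for $\sigma$ and $\eta$. By Theorem \ref{t:main} and the triangle inequality, the distance is at most $2\cdot2^{-m}$.
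\end{proof}

Two limits of the same sequence are at distance zero. The bounds of Theorems \ref{t:main} and \ref{t:continuity} therefore hold for any choice of limit Lip-norms, including the one made in \cite{ALR}. We end with two remarks, on which the proofs above do not depend.

\begin{remark}
The Lip-norm $\SLip_\sigma$ has a closed form. The maps $\E_{m+1}\circ\cdots\circ\E_p:\A_p\to\A_m$, for $p>m$, are compatible contractions, so they extend to a contractive projection $P_m$ of $\BD{\sigma}$ onto $\A_m$. By density, $P_m(a)\to a$ for all $a$. As $P_m(B_p)\subseteq B_m$ for all $p$, the unit ball $B$ of $\SLip_\sigma$ satisfies $P_m(B)\subseteq B_m$. Conversely, if $P_m(a)\in B_m$ for all $m$, then $a=\lim_mP_m(a)\in B$. Hence
\[
\SLip_\sigma=\sup_{m\in\N}\,\SLip_m\circ P_m.
\]
\end{remark}

\begin{remark}\label{r:misprints}
In the arXiv version of \cite[Theorems 4.7 and 6.15]{ALR}, the weight $2^m$ in \eqref{eq:S} is printed as $2^{-m}$, and $k_m$ is printed without the maximum with $1$. The values in Definition \ref{d:seminorms} are the ones called for by the proof given there: \cite[Theorem 2.6]{ALR} needs the weight $1/\varepsilon$ to reach distance $\varepsilon=2^{-m}$, and \cite[Lemma 4.6]{ALR} includes the maximum. We check that both corrections are necessary.

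An admissible Lip-norm embeds both state spaces isometrically \cite[Proposition 3.1]{Rieffel04}, so convergence for $\dist_q$ implies convergence of their diameters. Also, $U_m(t)$ is the product of $\diag\big(e^{2\pi i(\sigma_m-j)t/\sigma_m}\id_{N_{m-1}}\big)_{1\leq j\leq\sigma_m}$ and the constant unitary $U_m(0)$, so $l(U_m)=2\pi(1-1/\sigma_m)$ for $m\geq1$.

Suppose that the weight is $2^{-m}$, and take $\sigma=(2,2,\ldots)$. With or without the maximum, $k_m=(1+2\pi)/2$ for $m\geq2$, so $\varkappa_m\to0$. Define $a_m\in\sa{\A_m}$ by
\[
a_m(t)=v_m(t)v_m(t+1)^*+v_m(t+1)v_m(t)^*.
\]
Then $U_m^*a_mU_m$ is the constant block matrix $\left(\begin{smallmatrix}0&\id\\ \id&0\end{smallmatrix}\right)$. So $a_m$ has spectrum $\{-1,1\}$, while $\tau_m(a_m)=0$, $\E_m(a_m)=0$ and $\Lip_m(a_m)=1$. Hence $\SLip_m(a_m)=\max\{\varkappa_m,2^{-m}\}\to0$. The diameter of $\StateSpace(\A_m)$ is at least $2/\SLip_m(a_m)$, so the sequence has no limit.

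Suppose instead that the maximum is omitted, and take $\sigma=(14,14,\ldots)$. Then $k_m\leq(1+4\pi)/14<1$, so $\varkappa_m\to\infty$. Whatever the weight, $\SLip_m(a)\geq\varkappa_m\|a-\tau_m(a)1\|$, so the diameter of $\StateSpace(\A_m)$ is at most $2/\varkappa_m$. Any limit then has a single state, and cannot be $\sa{\BD{\sigma}}$.
\end{remark}

\end{document}
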